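\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\begin{document}
\title{Normal tracer diffusion for every range of interactions in a lattice gas of charged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutral mixture of charges hopping on a square lattice is studied analytically. The particles interact through the $1/r$ potential cut off at a radius $R$, which may be anything from one lattice spacing to half the size of the system. Simulations of the longest range indicated subdiffusion at low temperatures. We prove that in equilibrium diffusion is normal at every temperature, at every coverage strictly between 0 and 1, and for every range. At all times the mean square displacement lies between $e^{-C/T}t$ and $t$, where $C$ depends neither on $R$ nor on the size of the system. The proof rests on a Gaussian bound on the electrostatic potential which is uniform in $R$. For the shortest and the longest range we also prove local N\'eel order at low temperatures and an upper bound on the diffusion coefficient of Arrhenius form.
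\end{abstract}
\maketitle

\section{Introduction}

Diffusion of ions on a surface is commonly described by lattice gases in which the Coulomb force is cut off after one or two neighbors. Pawlikowski and P\c{e}kalski \cite{pp} tested this practice by simulating three ranges: nearest neighbors (model $H_1$), next nearest neighbors ($H_2$), and half the size of the system ($H_3$). On a $51\times51$ lattice at coverage 0.2 they found the same N\'eel pattern in $H_1$ and $H_3$, but different dynamics. Below the ordering temperature the mean square displacement (msd) in $H_3$ grew as $t^{0.60}$.

Whether long range forces can destroy normal diffusion has been asked in other settings too. For reversible lattice gases with short range interactions a tracer converges to Brownian motion \cite{kv,dfgw}, and Spohn \cite{spohn} showed that its diffusion coefficient is positive in two and more dimensions. Comparison arguments of the same kind apply to kinetically constrained gases \cite{bt,shapira}. For Brownian particles in the plane with logarithmic repulsion, Osada \cite{osada} reported that the coefficient vanishes. Dandekar, Krapivsky and Mallick \cite{dkm} derived anomalous exponents for Riesz gases on a line, and anticipated subdiffusion for $1/r$ repulsion in the plane. These last two works concern one species in the continuum. We know of no rigorous result on tracer diffusion in a large lattice gas with $1/r$ forces.

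In this paper we settle the question for the models of Ref.~\cite{pp} and for all intermediate ranges. The main result, Theorem~\ref{t:msd}, is
\[
e^{-C/T}\,t\;\le\;\langle r^2(t)\rangle\;\le\;t ,
\]
with one constant $C$ for all ranges, sizes and times. No assumption is made about the phase of the system. In a fixed finite system diffusion is always normal in the end, so the content of the bound is its uniformity.

The short range theory does not apply because the hopping rates are not bounded below uniformly in the range $R$. A single hop can cost an energy of order $\ln R$, and the potential can be of order $R$. We show that large potentials are very unlikely. Potentials and fields in one-component Coulomb and Riesz gases have been estimated in Refs.~\cite{as,ps,ch}, and Thoma \cite{thoma} used a maximum principle to bound their densities. Those results concern untruncated kernels in the continuum. Here the cutoff destroys the usual maximum principle, and the hard core limits the charge available for screening.

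\section{Model}

Each site of a periodic $L\times L$ lattice, $L\ge3$, carries a charge $n_x\in\{0,\pm1\}$. There are $N/2$ particles of each sign, and the coverage is $c=N/L^2$. We extend $n$ periodically to $\mathbb Z^2$. For $1\le R<L/2$ let $J(x)=1/|x|$ when $0<|x|\le R$, and $J(x)=0$ otherwise, where $|x|$ is the Euclidean length. The potential and the energy are
\[
u_x=\sum_{y\in\mathbb Z^2}J(x-y)n_y,\qquad \mathcal H=\frac12\sum_x n_xu_x ,
\]
the last sum running over one period. The models $H_1,H_2,H_3$ correspond to $R=1$, $\sqrt2$, $(L-1)/2$. We write $\mu(n)\propto e^{-\beta\mathcal H(n)}$, $\beta=1/T$, for the canonical distribution and $\langle\cdot\rangle$ for equilibrium averages.

We fix any $\delta\in(0,1/2)$ and any $T_0>0$, and assume throughout that
\[
\delta\le c\le1-\delta,\qquad 0<T\le T_0 .
\]
The letters $C$ and $\gamma$ denote large and small positive constants. They may change from line to line, but depend only on $\delta$ and $T_0$. Since $\beta\ge1/T_0$, a constant factor can be absorbed into $e^{C\beta}$.

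In an elementary step a particle and one of the four directions are drawn at random. If the target site is empty, the hop is accepted with probability $\min(1,e^{-\beta\Delta\mathcal H})$. The unit of time, one Monte Carlo step (MCS), is $N$ elementary steps. The process starts from $\mu$, and displacements are counted without reduction modulo $L$. We study the tracer diffusion coefficient and the nearest neighbor correlation,
\[
D^*=\lim_{t\to\infty}\frac{\langle r^2(t)\rangle}{4t},\qquad
G=\frac1{2N}\sum_{\langle xy\rangle}n_xn_y .
\]
Note that $S=\sum_{\langle xy\rangle}(n_x+n_y)^2=4N(1+G)$ is at least the number of bonds which violate the N\'eel rule $n_y=-n_x$.

Three simple facts will be used repeatedly. First, if $n'$ differs from $n$ at no more than $m$ sites, then
\begin{equation}\label{dH}
\Big|\mathcal H(n')-\mathcal H(n)-\sum_x(n'_x-n_x)u_x\Big|\le2m^2 .
\end{equation}

Second, the charges can be smeared. Let $Q_x$ be the unit cell centered at $x$, let $\rho=n_x$ on $Q_x$, and put
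\[
V(z)=|z|^{-1}\one_{|z|\le R},\qquad \Phi=V*\rho,\qquad
\bar J(x)=\int_{Q_x}\int_{Q_0}V(z-z')\,dz'\,dz .
\]
The difference $\bar J-J$ is $O(1/R)$ at the $O(R)$ sites within distance 2 of the circle $|x|=R$. Elsewhere it is $O((1+|x|)^{-3})$, since the linear term of the Taylor expansion averages to zero. Hence
\begin{equation}\label{smear}
\sum_x|\bar J(x)-J(x)|\le C,\qquad
\Big|\int_{Q_x}\Phi-u_x\Big|\le C,\qquad |\Phi|\le2\pi R .
\end{equation}

Third, the Fourier transform of $V$ is $\hat V(k)=2\pi|k|^{-1}\int_0^{R|k|}\mathcal J_0$, where $\mathcal J_0$ is the Bessel function. The integral $\int_0^q\mathcal J_0$ is positive for all $q>0$ \cite{cooke}. It equals $1+O(|q|^{-1/2})$ as $\operatorname{Re}q\to+\infty$ with $\operatorname{Im}q$ bounded \cite{watson}. Therefore
\begin{equation}\label{Vhat}
\frac{\gamma R}{1+R|k|}\le\hat V(k)\le\frac{CR}{1+R|k|}.
\end{equation}
By (\ref{smear}) and (\ref{Vhat}), $\sum_xn_xu_x\ge-CL^2$ for every configuration.

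\section{Results}

\subsection{Spatial order}

We begin with the static similarity of $H_1$ and $H_3$. The argument is the Luttinger--Tisza method \cite{lt}. The optimality of alternating charges for the untruncated potential is known \cite{bk}, as is crystalline order in lattice Coulomb gases with reflection positivity \cite{fils}. We need a version with a cutoff, at fixed coverage and positive temperature.

\begin{theorem}\label{t:neel}
In the models $H_1$ and $H_3$, $\ \limsup_{L\to\infty}\langle1+G\rangle\le Ce^{-\gamma/T}$.
\end{theorem}

\begin{proof}
We claim that for some constant $\alpha_0$, and in the limit $L\to\infty$,
\begin{equation}\label{lt}
2\mathcal H(n)\ge-\alpha_0N+\gamma S(n)-o(L^2)\ \text{ for all }n,\qquad
2\mathcal H(n^0)\le-\alpha_0N+o(L^2).
\end{equation}
Here $n^0$ is a checkerboard filling consecutive rows of length $2\lfloor(L-1)/2\rfloor$, the last row possibly in part. Thus $S(n^0)=O(L)$. Given (\ref{lt}), we bound the partition function below by the term $n^0$ and sum over the charges along a spanning tree:
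\[
\langle e^{\beta\gamma S/4}\rangle\le e^{o(L^2)}\sum_ne^{-\beta\gamma S(n)/4}
\le3e^{o(L^2)}\big(1+2e^{-\beta\gamma/4}\big)^{L^2}.
\]
The theorem then follows from Jensen's inequality.

For $H_1$ we have $2\mathcal H=S-4N$, which gives (\ref{lt}). For $H_3$ we use Fourier series on $[-\pi,\pi]^2$. The quadratic forms $2\mathcal H$, $N$ and $S$ have the symbols $\hat J(k)$, $1$ and $b(k)=4+2\cos k_1+2\cos k_2$. The Fourier series of $\bar J$ is $\sum_{p\in2\pi\mathbb Z^2}\hat V(k+p)|\hat\one_{Q_0}(k+p)|^2$. So (\ref{smear}) and (\ref{Vhat}) give
\begin{equation}\label{lowk}
\frac{\gamma R}{1+R|k|}-C\le\hat J(k)\le\frac C{|k|}.
\end{equation}

For $|k|\ge\epsilon$ one has $|\sum_{|x|\le r}e^{-ikx}|\le C_\epsilon r^{2/3}$. To see this, smooth the disc over a width $r^{-1/3}$. This changes the sum by $O(r^{2/3})$, by Sierpi\'nski's estimate $\pi r^2+O(r^{2/3})$ for the number of lattice points in a disc \cite{kratzel}. Poisson summation, with the bound $Cr^{1/2}|k|^{-3/2}$ on the transform of the disc, bounds the smoothed sum by $C_\epsilon r^{2/3}$. By partial summation $\hat J$ converges as $R\to\infty$, uniformly on $|k|\ge\epsilon$, and the limit is the same as with the cutoff $\operatorname{erfc}(|x|/R)$. It is thus the continuous function
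\[
\hat J_\infty(k)=\int_0^\infty\big[\vartheta_\tau(k_1)\vartheta_\tau(k_2)-1\big]\frac{d\tau}{\sqrt{\pi\tau}},\qquad
\vartheta_\tau(k)=\sum_{j\in\mathbb Z}e^{-\tau j^2+ijk}.
\]
Jacobi's triple product writes $\vartheta_\tau(k)$ as a positive constant times $\prod_{j\text{ odd},\,j>0}[(1-e^{-j\tau})^2+2e^{-j\tau}(1+\cos k)]$. This is a power series in $1+\cos k$ with positive coefficients. Hence $\hat J_\infty\ge-\alpha_0+\gamma b$ with $\alpha_0=-\hat J_\infty(\pi,\pi)$. Using (\ref{lowk}) for small $k$, we obtain the first half of (\ref{lt}).

The configuration $n^0$ consists of horizontal dipoles, so it is the lattice derivative of a function bounded by 1. By (\ref{lowk}), the modes $|k|<\epsilon$ contribute at most $C\epsilon L^2$ to $2\mathcal H(n^0)+\alpha_0N$. For the other modes and large $L$ we have $\hat J+\alpha_0\le\epsilon+C_\epsilon b$, so they contribute at most $\epsilon L^2+C_\epsilon L$. This proves the second half.
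\end{proof}

\subsection{Screening of the potential}

For randomly placed charges the variance of $u_x$ grows as $\ln R$. In equilibrium it stays bounded, and much more is true.

\begin{theorem}\label{t:pot}
For all $L$ and $R$, $\ \langle e^{\gamma\beta u_x^2}\rangle\le e^{C\beta}$.
\end{theorem}

The idea is as follows. Where the potential is large and positive, almost all sites carry negative charges (Lemma~\ref{l:xi}). A maximum principle forbids such regions, up to an error caused by the cutoff (Lemma~\ref{l:max}). This error is small in mean square (Lemma~\ref{l:en}), and a bootstrap then shows that it has Gaussian tails.

Put $\xi_x=0$ if $n_x=-\operatorname{sgn}u_x$, and $\xi_x=|u_x|$ otherwise. The first lemma uses an exchange version of Widom's insertion identity \cite{widom}.

\begin{lemma}\label{l:xi}
For any $k\le L$ distinct sites, $\langle\exp(\gamma\beta\sum_{i=1}^k\xi_{x_i})\rangle\le e^{C\beta k^2}$.
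\end{lemma}

\begin{proof}
Let $\zeta_{xy}=(n_x-n_y)(u_x-u_y)$. Exchanging the contents of $k$ disjoint pairs of sites is a bijection of the configurations, so $\langle e^{-\beta\Delta\mathcal H}\rangle=1$. By (\ref{dH}), $\langle\exp(\beta\sum_i\zeta_{x_iy_i})\rangle\le e^{8\beta k^2}$. The same holds for every subset of the pairs. Since $e^{\zeta^+}\le1+e^\zeta$, where $\zeta^+=\max(\zeta,0)$,
\[
\Big\langle\exp\Big(\beta\sum_i\zeta^+_{x_iy_i}\Big)\Big\rangle\le2^ke^{8\beta k^2}.
\]
Let $Z_x=L^{-2}\sum_y\zeta^+_{xy}$ and $Z=L^{-2}\sum_xZ_x$. Average the last inequality over all choices of disjoint pairs, either with the $x_i$ fixed or with the $x_i$ free, and use Jensen's inequality. Omitting the $k$ sites $x_i$ changes $Z_x$ by at most $CkR/L^2\le C$. We get
\begin{equation}\label{ZZ}
\langle e^{\beta\sum_iZ_{x_i}}\rangle\le e^{C\beta k^2},\qquad\langle e^{\beta kZ}\rangle\le e^{C\beta k^2}.
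\end{equation}

Denote averages over sites by a bar. Neutrality gives $\overline{u_x}=0$ and $\overline{\zeta_{xy}}=2\,\overline{n_xu_x}\ge-C$. Hence $\overline{|\zeta_{xy}|}\le2Z+C$. If $n_x\ne n_y$, then $|u_x-u_y|\le|\zeta_{xy}|$. If $n_x=n_y$, we compare both sites with a third site of different charge, of which there are at least $\delta L^2$. Thus $\overline{|u_x|}\le\overline{|u_x-u_y|}\le C(Z+1)$.

If $u_x>0$ and $n_x\ne-1$, then $\zeta^+_{xy}\ge u_x-|u_y|$ for each of the $N/2$ negative sites $y$. The case $u_x<0$ is symmetric. Therefore $\xi_x\le C(Z_x+Z+1)$, and the lemma follows from (\ref{ZZ}) and the Schwarz inequality.
\end{proof}

Let $M_s$ be the union of the cells with $\xi_x>s/2$. Let $K_s$ be the set of points $z$ such that the part of $M_s$ within distance $s$ of $z$ has area larger than $s$. For a large constant $s_0$,
\begin{equation}\label{crowd}
\mu(z\in K_s)\le e^{-\gamma\beta s^2}\qquad(s_0\le s\le2\pi R).
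\end{equation}
Indeed, the disc of radius $s$ meets at most $Cs^2$ cells and covers the torus at most $C$ times. So if $\gamma_1$ is small and $z\in K_s$, some $k=\lfloor\gamma_1s\rfloor\le L$ distinct sites among these have $\xi_x>s/2$. By Lemma~\ref{l:xi} the probability of this is at most $(Cs^2)^k\exp(-\gamma\beta ks/2+C\beta k^2)$. Taking $\gamma_1$ small and then $s_0$ large gives (\ref{crowd}).

We next compare $V$ with the Yukawa potential. Put
\[
Y(z)=\frac{e^{-|z|/R}}{|z|},\qquad W=V-Y,\qquad\Psi=W*\rho,\qquad\Lambda=(R^{-2}-\Delta)^{1/2}.
\]
Convolution with $Y$ is the operator $2\pi\Lambda^{-1}$. Directly from the definition, $|W|\le CR^{-1}e^{-|z|/R}$, and $\nabla W$ is a measure of total variation at most $C$. In particular $|\nabla\Psi|\le C$. For $0<a\le R$ let $W_a$ and $\Psi_a$ be the convolutions of $W$ and $\Psi$ with a fixed smooth probability density rescaled to the disc of radius $a$. The error caused by the cutoff is
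\begin{equation}\label{g}
g_a=\Lambda\Psi_a=\frac1{2\pi}(\Lambda^2W_a)*(\Phi-\Psi).
\end{equation}

To localize on the scale $R$, let $\theta_1,\dots,\theta_4$ be the vectors $\pm\theta e_1/R$, $\pm\theta e_2/R$, where $\theta\le1/2$ is a small absolute constant. Define
\[
\chi(z)=\Big(\sum_je^{2\theta_j\cdot z}\Big)^{-1},\qquad\cE=\int_{\mathbb R^2}\chi\rho\Phi .
\]
The function $\ln\chi$ is concave and $|\nabla\ln\chi|\le1/R$, so $\Lambda^2\chi\ge0$. Also $\gamma R^2\le\int\chi\le CR^2$. All estimates below remain valid when $\chi$ is centered at another point of the plane. From (\ref{smear}) and $n_xu_x\le\xi_x$,
\begin{equation}\label{cell}
\int_{Q_x}\chi\rho\Phi\le\chi(x)(\xi_x+C).
\end{equation}
Lemma~\ref{l:xi} with $k=1$ then gives $\langle\cE\rangle\le CR^2$.

\begin{lemma}\label{l:en}
For every configuration and every $a\le R$,
\[
\int\chi\,\big(g_a^2+|\nabla\Psi|^2+R^{-2}\Psi^2\big)\le C\cE/R .
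\]
\end{lemma}

\begin{proof}
The functions $\rho_j=e^{\theta_j\cdot z}\chi\rho$ decay exponentially, and $\rho=\sum_je^{\theta_j\cdot z}\rho_j$. Inserting this into $\Phi$ and symmetrizing,
\[
\cE=\sum_j\int\rho_j\,(V_j*\rho_j),\qquad V_j(z)=V(z)\cosh(\theta_j\cdot z).
\]
The function $V_j-V$ has integral at most $C\theta^2R$, and its gradient has total variation at most $C\theta^2$. Its transform is therefore at most $C\theta^2R/(1+R|k|)$ in absolute value. By (\ref{Vhat}), $\hat V_j\ge\hat V/2$ if $\theta$ is small.

For a kernel $h$ put $h_j=e^{-\theta_j\cdot z}h$. Then $h*\rho=\sum_je^{\theta_j\cdot z}(h_j*\rho_j)$, and the Schwarz inequality gives $\chi|h*\rho|^2\le\sum_j|h_j*\rho_j|^2$. By Plancherel's theorem it suffices to check that
\[
|\hat h(k-i\theta_j)|^2\le\frac C{1+R|k|}\qquad\text{for }h=\Lambda W_a,\ \ \nabla W,\ \ W/R .
\]
Let $q^2=R^2(k-i\theta_j)\cdot(k-i\theta_j)$ with $\operatorname{Re}q\ge0$. Then $|\operatorname{Im}q|\le\theta$, and $1+|q|$ is comparable to $1+R|k|$. We have
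\[
\hat W(k-i\theta_j)=2\pi R\Big[\frac1q\int_0^q\mathcal J_0-\frac1{\sqrt{1+q^2}}\Big]=O\big(R(1+|q|)^{-3/2}\big).
\]
The symbols of $\Lambda$, $\nabla$ and $1/R$ are $O((1+|q|)/R)$, and that of the smoothing is bounded. This gives the required estimate.
\end{proof}

The next lemma is a form of Kato's inequality, applied to the Poisson kernel of $\Lambda$.

\begin{lemma}\label{l:max}
There are constants $A$ and $s_0$ such that for every configuration, for $s_0\le s\le2\pi R$ and for $a=s/A^2$,
\[
\int_{|\Phi|>s}\chi\le C\int_{K_s}\chi+2\int_{|g_a|>1}\chi\,|g_a| .
\]
\end{lemma}

\begin{proof}
Let $\ell=s/A$. We take $s_0\ge A\ge2\pi$, so that $1\le\ell\le R$. The kernel of $e^{-h\Lambda}$ is
\[
P_h(z)=-\frac1{2\pi}\frac\partial{\partial h}\frac{e^{-r/R}}r=\frac h{2\pi r^3}\Big(1+\frac rR\Big)e^{-r/R},\qquad r=\sqrt{|z|^2+h^2},
\]
and has mass $e^{-h/R}$. Put $P=P_\ell$ and $\kappa=\ell^{-1}\int_0^\ell P_h\,dh$. Then $1-e^{-\ell\Lambda}$ is $\ell\Lambda$ followed by convolution with $\kappa$. Since $|\Psi-\Psi_a|\le Ca$, for large $A$ we have
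\begin{equation}\label{pois}
\Phi-P*\Phi\le\ell\,\big(2\pi\kappa*\rho+\kappa*g_a+\tfrac12\big).
\end{equation}

The mass of $\kappa$ lies between $1-1/e$ and 1. As $\kappa\le1/(2\pi\ell|z|)$, at most $1/50$ of mass lies in $|z|<\ell/50$. Outside this disc $\kappa\le CP$. Let $U$ be the union of the cells with $u_x\le s/2$. Outside $U\cup M_s$ we have $\rho=-1$. Therefore
\[
2\pi\kappa*\rho\le-3.7+C_1P*\one_U+C_1P*\one_{M_s},
\]
where $C_1$ is an absolute constant.

On each cell of $U$ the integral of $(s-\Phi)^+$ is at least $s/4$, by (\ref{smear}). The kernel $P$ varies by a bounded factor over a cell. So $P*\one_U\le(C/s)\,P*(s-\Phi)^+$, and for large $A$ we get $\ell C_1P*\one_U\le P*(s-\Phi)^+$.

Outside $K_s$,
\[
P*\one_{M_s}\le s\sup P+\int_{|z|>s}P\le\frac{A^2}{2\pi s}+\frac1A\le\frac1{2C_1},
\]
if first $A$ and then $s_0$ are chosen large.

Finally, $\kappa*g_a\le1+\kappa*\tilde g$ with $\tilde g=|g_a|\one_{|g_a|>1}$. Substituting these bounds in (\ref{pois}),
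\[
\Phi-P*\Phi-P*(s-\Phi)^+\le\ell\,\big(-1+C_1\one_{K_s}+\kappa*\tilde g\big).
\]
Let $f=(\Phi-s)^+=\Phi-s+(s-\Phi)^+$. Where $\Phi>s$, the left side is at least $f-P*f$. Elsewhere $f-P*f\le0$. Hence everywhere
\[
\one_{\Phi>s}\le\ell^{-1}(P*f-f)+C_1\one_{K_s}+\kappa*\tilde g .
\]
The operator $e^{-h\Lambda}$ is an average of the operators $e^{-\tau\Lambda^2}$, $\tau>0$, and $\Lambda^2\chi\ge0$. So $P_h*\chi\le\chi$ and $\kappa*\chi\le\chi$. Multiply the last inequality by $\chi$, integrate, and add the same bound for $-\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pot}]
Let $p(s)$ be the mean area of $Q_0\cap\{|\Phi|>s\}$. It vanishes for $s\ge2\pi R$, and by translation invariance it is comparable to $R^{-2}\langle\int_{|\Phi|>s}\chi\rangle$. Lemmas~\ref{l:en} and \ref{l:max} give
\begin{equation}\label{area}
\int_{|\Phi|>s}\chi\le C\int_{K_s}\chi+C\cE/R .
\end{equation}
Averaging, and using (\ref{crowd}) and $\langle\cE\rangle\le CR^2$, we obtain a first bound,
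\begin{equation}\label{first}
p(s)\le Ce^{-\gamma\beta s^2}+C/R\qquad(s\ge s_0).
\end{equation}

For a second bound we estimate $g_a$, with $a=s/A^2$, at a given point. We center $\chi$ there and call the point 0. From the bounds on $W$ and $\nabla W$,
\[
\int|\Lambda^2W_a|\le\frac Ca,\qquad|\Lambda^2W_a|\le\frac{C\chi}{Ra^2},\qquad
\int\frac{|\nabla W_a|^2+R^{-2}W_a^2}\chi\le\frac C{Ra}.
\]
In particular $|g_a|\le CR$. Let $s'=\epsilon s$, with a small constant $\epsilon$ to be fixed, and let $s$ be so large that $s'\ge\max(s_0,1/\epsilon)$. In (\ref{g}) we split $|\Phi|$ at the levels $s'$ and $2s$. In the term with $\Psi$ we move one derivative onto $\Psi$ and use Lemma~\ref{l:en}. This gives
\begin{equation}\label{g0}
|g_a(0)|\le\frac{Cs'}a+\frac C{Ra^2}\Big(s\int_{|\Phi|>s'}\chi+R\int_{|\Phi|>2s}\chi\Big)+C\sqrt{\frac\cE{R^2a}} .
\end{equation}

Consider the event that
\[
I:=\int_{K_{s'}}\chi+\int_{|\Phi|>2s}\chi\le1 .
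\]
Integrate against $\chi(z)$ the area of the part of $M_{s'}$ within distance $s'$ of $z$. Since $\chi$ varies by a bounded factor over that distance, the definition of $K_{s'}$ gives $\int_{M_{s'}}\chi\le CR^2/s'+C$. To bound $\cE$ we use (\ref{cell}) outside $M_{s'}$, and $|\Phi|\le2s+2\pi R\one_{|\Phi|>2s}$ inside it:
\[
\cE\le Cs'R^2+2s\,(CR^2/s'+C)+2\pi R\le Cs'R^2 .
\]
Then (\ref{area}) at the level $s'$ gives $\int_{|\Phi|>s'}\chi\le Cs'R$. Now (\ref{g0}) yields $|g_a(0)|\le C(\epsilon+\sqrt\epsilon+s^{-2})$, with $C$ independent of $\epsilon$. Fix $\epsilon$ so small that this is below 1; note that $s\ge\epsilon^{-2}$. By Markov's inequality and (\ref{crowd}),
\[
\mu(|g_a(0)|>1)\le\langle I\rangle\le CR^2\big(e^{-\gamma\beta s^2}+p(2s)\big).
\]
This holds at every point of the plane. Lemma~\ref{l:max} and $|g_a|\le CR$ therefore give, for all $s$ above some constant $s_1$,
\begin{equation}\label{second}
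p(s)\le C_2R^3\big(e^{-\gamma\beta s^2}+p(2s)\big).
\end{equation}

Put $y=e^{-\gamma\beta s^2}$, with the smaller of the two constants $\gamma$ in (\ref{first}) and (\ref{second}). If $R>y^{-1/4}$, then (\ref{first}) gives $p(s)\le Cy^{1/4}$. If $R\le y^{-1/4}$, we iterate (\ref{second}) until $p$ vanishes:
\[
p(s)\le\sum_{j\ge0}(C_2R^3)^{j+1}y^{4^j}\le\sum_{j\ge0}(C_2y^{1/4})^{j+1}\le2C_2y^{1/4},
\]
provided $s_1$ is large. Thus $p(s)\le Ce^{-\gamma\beta s^2/4}$ for all $s\ge s_1$ and all $R$. The theorem follows by integration over $s$, since $u_0^2\le2\int_{Q_0}\Phi^2+C$ by (\ref{smear}) and Jensen's inequality applies on $Q_0$.
\end{proof}

We shall use Theorem~\ref{t:pot} through its consequence
\begin{equation}\label{expmom}
\langle e^{\lambda\beta|u_x|}\rangle\le e^{C_\lambda\beta}\qquad\text{for every }\lambda>0 .
\end{equation}

\subsection{Mean square displacement}

\begin{theorem}\label{t:msd}
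For all $L\ge3$, all $1\le R<L/2$ and all times $t$,
\[
e^{-C/T}\,t\;\le\;4D^*t\;\le\;\langle r^2(t)\rangle\;\le\;\min\big(1,\langle1+G\rangle\big)\,t .
\]
In particular, in the models $H_1$ and $H_3$,
\[
e^{-C/T}\le\liminf_{L\to\infty}D^*\le\limsup_{L\to\infty}D^*\le Ce^{-\gamma/T}.
\]
\end{theorem}

We use the martingale decomposition of Refs.~\cite{kv,dfgw} and a comparison along paths, in the spirit of Refs.~\cite{spohn,bt,shapira}. By symmetry we may tag a positive particle. The paths will pass the tag from one positive particle to another and leave the charges as they were. They have to cross empty regions and dense crystals of any size while disturbing only a bounded number of sites at a time.

\begin{lemma}\label{l:path}
There is an absolute constant $m$ with the following property. Let a square $\Gamma$, of side between 3 and $L$, contain a vacancy, the tagged particle and another positive particle. Then the two particles can be interchanged by hops inside $\Gamma$, in such a way that the final charge configuration equals the initial one and all intermediate ones differ from it at no more than $m$ sites.
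\end{lemma}

\begin{proof}
Each site carries one of four symbols: $+$, $-$, $0$ or the tag.

(i) In a $3\times3$ block containing a vacancy, any rearrangement of the symbols can be made by hops in the block. Regard one vacancy as the blank of a sliding puzzle and the other eight symbols as tiles. All arrangements of the right parity can be reached \cite{wilson}. Two of the tiles carry the same symbol, so parity is no obstacle. Moves of a tile marked $0$ change nothing and are omitted.

(ii) The symbols at two neighboring sites $x,x'$ of $\Gamma$ can be exchanged while disturbing a bounded number of sites. If one of them is empty this is a hop. Otherwise take a shortest path in $\Gamma$ from the set of vacancies to $\{x,x'\}$ and drop its last site. Its first site is empty and the others are occupied. By (i) we may permute any two or three consecutive sites of the path which include the vacancy. We bring the vacancy to the end of the path as follows, ignoring the tag.

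Let $a$ be the first charge on the path, if there is one, and let $b=-a$. Begin with $0a\to a0$. Then advance to each next $a$ by
\[
0\,b^ka\;\to\;b^k0\,a\;\to\;0\,a\,b^k\;\to\;a\,0\,b^k\;\to\;a\,b^k0 ,
\]
where the second arrow consists of the steps $b0a\to0ab$. Finish with $0b^k\to b^k0$ if needed. After each round the charges differ from the original ones only at the first site and at the vacancy. During a round they differ at no more than five sites, apart from the block in use. Now exchange $x$ and $x'$ by (i), and undo the preceding permutations in reverse order.

(iii) In a word with at most $q$ different symbols, the two end symbols can be exchanged by adjacent transpositions, with never more than $5q$ places altered. We use induction on $q$, the case of equal end symbols being trivial. Let the first symbol $a$ occur at the places $x_0<\dots<x_j$, and let $y$ be the last place. Exchange successively $(x_j,y),(x_{j-1},x_j),\dots,(x_0,x_1)$. After each exchange only two places are altered. Each exchange concerns a subword in which $a$ stands only at the first place, say place 0.

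For such a subword let $w^{(i)}$ be the result of exchanging the places $0$ and $i$. To pass from $w^{(i)}$ to $w^{(i+1)}$, transpose $(i,i+1)$ and then exchange $0$ and $i$. The latter exchange concerns a word without $a$, so the induction hypothesis applies to it. Before it starts, at most five places are altered.

To prove the lemma, apply (iii) along a self-avoiding path in $\Gamma$ joining the two particles, and carry out each transposition by (ii).
\end{proof}

For $z\in\mathbb Z^2$ let $\Gamma(z,r)=z+[-r,r]^2$. Let $r(n,z)$ be the least integer $r\ge1$ for which this square contains both a vacancy and a positive particle. If $L>24/\delta$, then $2r(n,z)+5\le L$ always, because a square of side at least $L-6$ misses at most $12L<N/2$ sites, and also fewer than $L^2-N$.

\begin{lemma}\label{l:gap}
If $L>24/\delta$, then $\mu\big(r(n,z)=r\big)\le e^{C_k\beta}r^{-k}$ for every integer $k\ge1$.
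\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event that a given square of $v\le L^2$ sites contains no symbol $a$, where $a$ is $0$ or $+$. It suffices to show $\mu(\mathcal A)\le e^{C_k\beta}v^{-k/2}$, and we may assume $v\ge4k/\delta$.

Consider the triples formed by a configuration $n\in\mathcal A$, distinct sites $x_1,\dots,x_k$ in the square, and distinct sites $y_1,\dots,y_k$ carrying $a$. Let $n'$ be obtained by exchanging each $x_i$ with $y_i$. Summing over the triples,
\[
\mu(\mathcal A)\Big(\frac v2\Big)^k\Big(\frac{\delta L^2}4\Big)^k\le\sum\mu(n)
\le\Big(\sum\mu(n')\Big)^{1/2}\Big(\sum\frac{\mu(n)^2}{\mu(n')}\Big)^{1/2}.
\]
The configuration $n'$ determines the $x_i$ up to order, so the first sum on the right is at most $k!\,L^{2k}$. By (\ref{dH}), (\ref{expmom}) and H\"older's inequality, the second is at most $v^kL^{2k}e^{C_k\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:msd}]
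A state $\eta$ consists of $n$ and the position of the tag on the torus. The chain is reversible with respect to the weights $2\mu(n)/N$. Let $X_j$ be the first coordinate of the displacement of the tag after $j$ elementary steps. By reversibility, the mean displacement in one step averages to zero on each communicating class. So there is a function $F(\eta)$ for which
\[
\mathcal M_j=X_j+F(\eta_j)-F(\eta_0)
\]
is a martingale. Time reversal changes the sign of $\mathcal M_j$ and exchanges $\eta_0$ with $\eta_j$. Hence $\langle\mathcal M_jF(\eta_j)\rangle=-\langle\mathcal M_jF(\eta_0)\rangle=0$, and
\begin{equation}\label{mart}
\langle X_j^2\rangle=j\langle\mathcal M_1^2\rangle+\big\langle(F(\eta_j)-F(\eta_0))^2\big\rangle .
\end{equation}
The last term is nonnegative and bounded in $j$. By the symmetry of the square lattice, $D^*=N\langle\mathcal M_1^2\rangle/2$ and $\langle r^2(t)\rangle\ge4D^*t$.

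The eigenvalues $\lambda$ of the chain lie in $[-1,1]$, where $1-\lambda^j\le j(1-\lambda)$. So (\ref{mart}) also gives $\langle X_j^2\rangle\le j\langle X_1^2\rangle$. Thus $\langle r^2(t)\rangle/t$ is at most the mean acceptance rate. This rate is at most 1, and at most $\langle S\rangle/4N=\langle1+G\rangle$.

It remains to bound $D^*$ from below. Let $e$ be a hop of any particle, leading from a state with charges $n'$ to one with charges $n''$. Let $\omega(e)$ be the corresponding increment of $\mathcal M$, and let $w(e)=\min(\mu(n'),\mu(n''))$. Then
\begin{equation}\label{D}
D^*=\frac1{4N}\sum_ew(e)\,\omega(e)^2 .
\end{equation}

Suppose first that $L>24/\delta$. Let $x(n,z)\in\mathbb Z^2$ be the positive particle nearest to $z$ in the maximum norm, ties being broken lexicographically. With $r=r(n,z)$, the square $\Gamma(z,r+2)$ contains a vacancy and both $x(n,z)$ and $x(n,z+e_1)$. Lemma~\ref{l:path} provides a sequence $\pi(n,z)$ of hops in this square which takes the tag from the first of these points to the second and restores $n$. It is empty if the two points coincide. After erasing loops it has at most $Cr^{2m+2}$ hops, since this bounds the number of states available to it.

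As $z$ runs once along a row, these sequences join into a closed path in the state space, along which the tag advances by $L$. The increments of $F$ cancel on this path. Summing over the rows and averaging over $n$,
\[
L^2=\sum_n\mu(n)\sum_z\sum_{e\in\pi(n,z)}\omega(e).
\]
By the Schwarz inequality $L^4\le\Sigma_1\Sigma_2$, where
\[
\Sigma_1=\sum_{n,z}\sum_{e\in\pi(n,z)}\frac{w(e)\,\omega(e)^2}{r(n,z)^{2m+4}},\qquad
\Sigma_2=\sum_{n,z}\sum_{e\in\pi(n,z)}\frac{\mu(n)^2}{w(e)}\,r(n,z)^{2m+4}.
\]
For given $e$ and $r$ there are at most $Cr^2$ possible sites $z$, and for each of them at most $Cr^{2m}$ possible configurations $n$. Hence (\ref{D}) gives $\Sigma_1\le CND^*$.

By (\ref{dH}), for $e\in\pi(n,z)$,
\[
\frac{\mu(n)}{w(e)}\le\exp\Big(2m^2\beta+2m\beta\max_{x\in\Gamma(z,r+2)}|u_x|\Big).
\]
For a fixed $r$, the square of the right side has mean at most $r^2e^{C\beta}$, by (\ref{expmom}). The Schwarz inequality and Lemma~\ref{l:gap} with $k=8m+18$ give
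\[
\Sigma_2\le e^{C\beta}L^2\sum_{r\ge1}r^{4m+7}\mu\big(r(n,0)=r\big)^{1/2}\le e^{C\beta}L^2 .
\]
Therefore $D^*\ge e^{-C\beta}$.

If $L\le24/\delta$, one closed path is enough. Move the tag once around a row by adjacent transpositions, and then restore the rest of the row by transpositions which do not involve the tag. Each transposition is made by step (ii) of Lemma~\ref{l:path}. The resulting path has at most $C$ hops, the sum of $\omega$ along it is $L$, and all weights $w(e)$ are at least $e^{-C\beta}$. So (\ref{D}) again gives $D^*\ge e^{-C\beta}$.

The last statement of the theorem now follows from Theorem~\ref{t:neel}.
\end{proof}

\section{Conclusions}

We have shown that the range of the $1/r$ interaction has no effect on the exponent of tracer diffusion in this lattice gas. For every range the equilibrium msd is linear in time, up to a factor which depends only on the temperature and the coverage. The models $H_1$ and $H_3$ have the same local order at low temperatures, and in both of them $-T\ln D^*$ stays between two positive constants as $T\to0$ in a large system. The screening suggested in Ref.~\cite{pp} holds in a strong form: the potential at a site has Gaussian tails, uniformly in the range.

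The exponent $0.60$ found in the simulations of $H_3$ must therefore describe a transient. An equilibrium law $\langle r^2\rangle\propto t^\alpha$ with $\alpha<1$ can hold between times $t_1$ and $t_2$ only if $(t_2/t_1)^{1-\alpha}\le e^{C/T}$. This window may be long at low temperatures, so there is no conflict with the data. It cannot, however, be made arbitrarily long by enlarging the system or the range.

The constants obtained here are far from optimal and do not give the numerical value of the activation energy. The results also concern equilibrium only, and say nothing about the slow growth of clusters from a random initial state.

\end{document}
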